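\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Brep}{B_{\mathrm{rep}}}
\newcommand{\Bwit}{B_{\mathrm{wit}}}

\title{Perfect tilings with cliques of every order and uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_t^k$ be the complete $k$-uniform hypergraph on $t$ vertices, and put $D=\binom{t-1}{k-1}$. We show that for all $t>k\ge 2$ the minimum codegree threshold for perfect $K_t^k$-tilings equals $1-\eps$ with
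\[
\frac{1}{2D}\le \eps\le \frac{(\log_2 2D)^C}{D},
\]
where $C$ depends on neither $k$ nor $t$. This answers the hypergraph Hajnal--Szemer\'edi question up to a polylogarithmic factor over the whole range of parameters, and no estimate in terms of $D$ alone can avoid such a factor. Comparable bounds were known for fixed $k$, while for $t=2k$ the known bounds on $\eps$ were about $4^{-k}$ and $2^{-k}$. The new inequality is the second one. It comes from a construction in which part of an edge chooses a random colouring of the rest. The method also shows that, for a large class of non-complete tiles, $\eps$ is the reciprocal of the number of edges up to a factor polynomial in the number of vertices.
\end{abstract}

\section{Introduction}

Let $k\ge 2$. A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of $k$-element subsets of $V(H)$, its \emph{edges}. The \emph{codegree} of a $(k-1)$-set is the number of edges that contain it. We write $\delta(H)$ for the least codegree in $H$, and $\delta_1(H)$ for the least number of edges through a vertex. Given a $k$-graph $F$, a \emph{perfect $F$-tiling} of $H$ is a collection of copies of $F$ in $H$ whose vertex sets partition $V(H)$.

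The \emph{tiling threshold} $\delta_F$ is the infimum of all $\delta$ such that every $n$-vertex $k$-graph $H$ with $\delta(H)\ge \delta n$ has a perfect $F$-tiling, whenever $n$ is a sufficiently large multiple of $|V(F)|$. The \emph{codegree Tur\'an density} $\gamma_F$, introduced by Mubayi and Zhao~\cite{MZ}, is defined in the same way, except that we ask for a single copy of $F$ and allow all large $n$. Thus $\gamma_F\le\delta_F$.

\begin{problem}\label{problem}
Given a $k$-graph $F$, determine $\delta_F$.
\end{problem}

For graphs the answer is known. Corr\'adi and Hajnal~\cite{CH} treated the triangle, and the theorem of Hajnal and Szemer\'edi~\cite{HSz} gives $\delta_{K_t}=1-1/t$ for every $t$. Building on this, Alon and Yuster~\cite{AY} and K\"uhn and Osthus~\cite{KO}, among others, settled the problem for all graphs $F$.

For $k\ge 3$, most results concern $k$-partite tiles. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact condition for a perfect matching, and Mycroft~\cite{Mycroft} determined $\delta_F$ for all complete $k$-partite $F$. The other tiles that have been handled include $K_4^3$~\cite{KM,LM}, $K_4^3$ with one edge removed~\cite{HLTZ}, and certain long tight cycles~\cite{HLS}. Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} solved the problem for the $3$-uniform generalised triangle. Liu, Nie, Yang and Zhang~\cite{LNYZ} extended their theorem to every uniformity, obtaining the threshold $2/(2k-1)$ as an analogue of the Corr\'adi--Hajnal theorem.

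The central case of Problem~\ref{problem} is the analogue of the Hajnal--Szemer\'edi theorem, in which $F$ is the complete $k$-graph $K_t^k$. Lo and Markstr\"om~\cite[Question 1.7]{LM} asked how this threshold behaves as a function of $t$ and $k$; see also~\cite[Question 1.2]{DHLP}. We write
\[
\delta(t,k):=\delta_{K_t^k},\qquad \gamma(t,k):=\gamma_{K_t^k},\qquad D:=\binom{t-1}{k-1}.
\]
Following work of Lu and Sz\'ekely~\cite{LS} and of Lo and Markstr\"om~\cite{LM}, it was shown by Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} that $1-\delta(t,k)\ge 1/(2D)$ for all $t>k$. For fixed $k\ge3$ this is close to the truth. Lo and Zhao~\cite{LZ} (see also Kostochka, Mubayi and Verstra\"ete~\cite{KMV}) proved that $1-\gamma(t,k)=\Theta_k(\log t/t^{k-1})$. Very recently, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} proved that
\begin{equation}\label{eq:DHLP}
1-\delta(t,k)\ge c_k\,\frac{(\log t)^{1-1/(k-1)}}{t^{k-1}}\qquad\text{for some } c_k>0.
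\end{equation}

When $k$ grows with $t$, the known constructions are much weaker. Sidorenko~\cite{Sid18} showed that $1-\gamma(k+s,k)\le 2^{-s}$ for $k\ge 2\lceil s/2\rceil$. For fixed $s$ this leaves $1-\delta(k+s,k)$ anywhere between order $k^{-s}$ and a constant. For $t=2k$ it leaves the range from $4^{-k}$ to $2^{-k}$. We close these gaps, and all the others, up to a power of $\log D$. Here and below, $\log$ is taken to base $2$.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ such that, for all integers $t>k\ge 2$,
\[
\frac{1}{2D}\;\le\; 1-\delta(t,k)\;\le\; 1-\gamma(t,k)\;\le\; \frac{(\log 2D)^C}{D}.
\]
In particular, $\delta(t,k)=1-\binom{t-1}{k-1}^{-1+o(1)}$ as $t\to\infty$, uniformly in $k$.
\end{theorem}

The first inequality is the result of~\cite{PSS}, and our contribution is the last. As a statement in terms of $D$, Theorem~\ref{thm:main} is optimal apart from the constants $2$ and $C$. Indeed, for $k=2$ we have $1-\delta(t,2)=1/(D+1)$, while~\eqref{eq:DHLP} shows that the last inequality fails for every $C<1$.

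For real $\lambda>1$, Theorem~\ref{thm:main} gives the exact exponential rate
\[
\lim_{k\to\infty}\bigl(1-\delta(\lceil\lambda k\rceil,k)\bigr)^{1/k}=\frac{(\lambda-1)^{\lambda-1}}{\lambda^{\lambda}}.
\]
For each fixed $s\ge1$, our proof places $1-\delta(k+s,k)$ between constant multiples of $k^{-s}$ and $k^{-s}\log k$ (see Lemma~\ref{lem:near}). As a by-product, the value $\gamma(k+1,k)=1/2$ conjectured in~\cite{LM14} is incorrect for large $k$.

\subsection{Other tiles and other degree conditions}

Our method is not confined to cliques. The next result addresses Problem~\ref{problem} for every tile in which all sets of moderate size are covered by edges.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $F$ be a $k$-graph on $t\ge3$ vertices, let $1\le r\le k$, and suppose that every $r$-set of vertices of $F$ lies in an edge. Then
\[
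\frac{1}{8\,e(F)}\;\le\; 1-\delta_F\;\le\;1-\gamma_F\;\le\;\frac{t^{Ct^2/r^2}}{\delta_1(F)}.
\]
\end{theorem}

If $F$ is regular and $r=\Omega(t)$, the two ends differ by a factor polynomial in $t$, although $e(F)$ may be exponential in $t$. If $F$ is regular with $2^{\Omega(t)}$ edges, we still obtain $\delta_F=1-e(F)^{-1+o(1)}$ as soon as $r/\sqrt{t\log t}\to\infty$. As another example, let $F$ be any $k$-graph on $t\le 2k$ vertices with $\delta(F)\ge1$. Then $D/t\le\delta_1(F)\le e(F)\le tD$, so $1-\delta_F$ is within a factor $t^{O(1)}$ of $1/D$.

Some covering hypothesis is necessary. The complete $k$-partite $k$-graph with parts of size two is regular and has $2^k$ edges, yet its tiling threshold is $1/2$ by~\cite{Mycroft}.

Theorem~\ref{thm:main} also determines three related thresholds, which are defined in Section~\ref{sec:variants}.

\begin{corollary}\label{cor:variants}
Let $t>k\ge2$, and let $C$ be as in Theorem~\ref{thm:main}. Each of the following thresholds $\theta$ satisfies $1/(8D\log 2D)\le 1-\theta\le(\log 2D)^C/D$:
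\begin{enumerate}[\rm(i)]
\item the minimum $i$-degree threshold for perfect $K_t^k$-tilings, for any $1\le i\le k-1$;
\item the minimum codegree threshold for perfect rainbow $K_t^k$-tilings;
\item the minimum codegree threshold for the $(t-k+1)$th power of a tight Hamilton cycle.
\end{enumerate}
\end{corollary}

\subsection{Proof strategy}

Passing to the complement, we need a $k$-graph $G$ in which every $t$-set contains an edge and every $(k-1)$-set has small codegree. If one asks only that $G$ have few edges, good constructions are known for large $k$, by work of Frankl and R\"odl~\cite{FR}, Sidorenko~\cite{Sid97}, Pikhurko~\cite{Pik} and Liu and Pikhurko~\cite{LP}. A standard approach is to colour the vertices with boundedly many colours and to choose a sparse family of colour patterns with the Lov\'asz Local Lemma. We use this idea as well.

The difficulty lies in the $t$-sets with many repeated colours. One cannot cover them by adding to $G$ all $k$-sets with a repeated colour, since a $(k-1)$-set with a repeated colour would then have full codegree. Lo and Zhao~\cite{LZ} and Sidorenko~\cite{Sid18} add only sets with very many repetitions. This keeps the codegrees small, but it is wasteful when $k$ is large.

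We give every small set $X$ its own random colouring $c_X$ of the other vertices. Random labels on sets of vertices are already used in the tournament construction of Czygrinow and Nagle~\cite{CN} and in~\cite{LM14}, and the idea of treating a segment of an ordered edge separately from the rest appears in~\cite{Pik}. Our key observation is the following. However badly a $(k-1)$-set is coloured, an added vertex brings fresh colourings with it, and these are almost surely injective. We can therefore afford to put into $G$ every $k$-set in which \emph{none} of a suitable list of colourings is injective. Each $t$-set that remains uncovered has a colouring that tells almost all of its relevant vertices apart, and the local lemma takes over. Every colouring on the list adds to the codegrees, so the list must be short. We achieve this in two ways.

\begin{lemma}[Cliques close to an edge]\label{lem:near}
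Let $t=k+s$, where $s\ge1$ and $k\ge16s^2$. Then
\[
1-\gamma(t,k)=O\bigl(s^4(\log k)/D\bigr).
\]
\end{lemma}

\begin{lemma}[Arbitrary cliques]\label{lem:far}
For all $t>k\ge2$ we have
\[
1-\gamma(t,k)=O\bigl(k^{30}(\log 2D)^2/D\bigr).
\]
\end{lemma}

The implied constants in both lemmas are absolute. We prove the lemmas in Sections~\ref{sec:near} and~\ref{sec:far}. For the other direction we quote the following theorem. The \emph{$(t-k+1)$th power of a tight Hamilton cycle} is a cyclic ordering of all the vertices in which any $t$ consecutive vertices span a copy of $K_t^k$.

\begin{theorem}[Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}]\label{thm:PSS}
Let $t\ge k\ge2$ and $\mu>0$, and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with
\[
\delta(H)\ge\left(1-\frac{1}{\binom{t-1}{k-1}+\binom{t-2}{k-2}}+\mu\right)n
\]
contains the $(t-k+1)$th power of a tight Hamilton cycle.
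\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
If $t\mid n$, then the structure in Theorem~\ref{thm:PSS} contains a perfect $K_t^k$-tiling. As $\binom{t-2}{k-2}\le D$, this gives the first inequality. The second holds because $\gamma_F\le\delta_F$.

For the third, put $s=t-k$ and $m=\min\{k,s\}$. We have $D=\binom{k-1+s}{s}\ge 2^{m-1}$ and $D\ge t-1\ge k$. Hence
\begin{equation}\label{eq:basic}
m\le\log 2D\qquad\text{and}\qquad k<t\le 2D.
\end{equation}
If $k\ge16s^2$, then $s=m$, and Lemma~\ref{lem:near} gives $1-\gamma(t,k)=O((\log 2D)^5/D)$. Otherwise $k\le16m^2\le16(\log 2D)^2$, and Lemma~\ref{lem:far} gives $1-\gamma(t,k)=O((\log 2D)^{62}/D)$. Since $\log 2D\ge2$, the implied constants can be absorbed into the exponent. The final assertion follows from $D\ge t-1$.
\end{proof}

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $R-w$ for $R\setminus\{w\}$. The number of edges of $F$ is $e(F)$. All constants implied by $O(\cdot)$ are absolute, and $\ln$ is the natural logarithm. The size of a multiset $M$ is counted with multiplicity, $M(i)$ is the multiplicity of $i$ in $M$, and $M+i$ is obtained from $M$ by adding one copy of $i$. The local lemma and the inequalities of Chernoff and Hoeffding are used in their standard forms; see~\cite{AS}.

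\section{Random colourings}\label{sec:tools}

Fix integers $k\ge2$ and $\ell\ge1$, and let $V=[n]$. For every $X\subseteq V$ with $|X|\le k-1$ and every $v\in V\setminus X$, choose a colour $c_X(v)\in[\ell]$ uniformly at random, with all choices independent. We abbreviate $c_\emptyset$ to $c$, and $c_{\{x\}}$ to $c_x$. For $Y\subseteq V\setminus X$, let $c_X(Y)$ be the multiset of the colours $c_X(v)$ with $v\in Y$.

The \emph{support} of the variable $c_X(v)$ is $X\cup\{v\}$. For $U\subseteq V$, let $\cC(U)$ be the collection of variables whose supports are contained in $U$.

\subsection{Sparse rules}

\begin{definition}\rm
A \emph{rule} assigns a $k$-graph $G$ on $V$ to each outcome of the colours, in such a way that, for every $k$-set $R$, the event $R\in G$ depends only on $\cC(R)$. The rule is \emph{$p$-sparse} if
\[
\Prob\bigl(R\in G\mid \cC(R-w)\bigr)\le p
\]
for every $k$-set $R$, every $w\in R$ and every value of $\cC(R-w)$. It \emph{blocks} a $k$-graph $F$ if, in every outcome, each copy of $F$ in the complete $k$-graph on $V$ has an edge in $G$.
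\end{definition}

The union of a $p$-sparse rule and a $p'$-sparse rule is $(p+p')$-sparse.

\begin{lemma}\label{lem:rule}
Fix $F$, $\ell$ and $p$. If for every large $n$ some $p$-sparse rule blocks $F$, then $1-\gamma_F\le p$.
\end{lemma}

\begin{proof}
Fix a $(k-1)$-set $S$ and condition on $\cC(S)$. For $w\notin S$, the event $S\cup\{w\}\in G$ now depends only on the variables whose supports lie in $S\cup\{w\}$ and contain $w$. These sets of variables are disjoint for different $w$. So the events are independent, and each has probability at most $p$. By Hoeffding's inequality, the codegree of $S$ in $G$ exceeds $pn+n^{2/3}$ with probability at most $\exp(-2n^{1/3})$.

There are at most $n^{k-1}$ sets $S$. Hence, for large $n$, there is an outcome in which all codegrees of $G$ are at most $pn+n^{2/3}$. The complement of this $G$ contains no copy of $F$ and has minimum codegree at least $(1-p)n-o(n)$.
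\end{proof}

We call $x\in R$ a \emph{witness} of the $k$-set $R$ if $c_x$ is injective on $R-x$. Let $\Bwit$ consist of the $k$-sets that have no witness. Let $\Brep$ consist of the $k$-sets $R$ for which no colour occurs exactly once in $c(R)$.

\begin{fact}\label{fact:exceptional}
Both $\Bwit$ and $\Brep$ are $(k^2/\ell)$-sparse rules.
\end{fact}

\begin{proof}
Condition on $\cC(R-w)$. The colours $c_w(v)$ with $v\in R-w$ are still independent and uniform. So $w$ fails to be a witness with probability at most $\binom{k-1}{2}/\ell$. The colour $c(w)$ is also uniform, so it occurs on $R-w$ with probability at most $(k-1)/\ell$.
\end{proof}

\subsection{Thin families}

A \emph{pattern} is a non-empty multiset of at most $k$ colours from $[\ell]$. A family $\cA$ of patterns is \emph{$p$-thin} if, for every multiset $M$, at most $p\ell$ colours $i$ satisfy $M+i\in\cA$.

\begin{fact}\label{fact:test}
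Let $\cA$ be $p$-thin, let $R$ be a $k$-set, let $X\subsetneq R$, and let $w\in R$. Then, for every value of $\cC(R-w)$,
\[
\Prob\bigl(c_X(R\setminus X)\in\cA\mid\cC(R-w)\bigr)\le p.
\]
\end{fact}

\begin{proof}
If $w\notin X$, let $v=w$. Otherwise let $v$ be any vertex of $R\setminus X$. In both cases the support of $c_X(v)$ contains $w$, so this variable is not in $\cC(R-w)$. Once all other variables are fixed, at most $p\ell$ of its $\ell$ values make the event occur.
\end{proof}

\begin{lemma}[Hitting lemma]\label{lem:hit}
Let $W$ and $L$ be positive integers with $W\le\ell$. Let $\cF_1,\cF_2,\dots$ be a finite list of families of patterns, each with at least $W$ members, such that every pattern belongs to at most $L$ families on the list. Then some $p$-thin family $\cA$ intersects every family on the list, where
\[
p=\frac{6\ln\bigl(e\ell(L+k)\bigr)}{W}.
\]
\end{lemma}

\begin{proof}
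Put $\lambda=3\ln(e\ell(L+k))$, so that $p=2\lambda/W$. If $\lambda\ge W$, the family of all patterns works. Otherwise, put each pattern into $\cA$ independently with probability $\lambda/W$. Fix a subfamily of size exactly $W$ in each $\cF_j$. There are two kinds of bad event.
\begin{enumerate}[(a)]
\item For some $j$, the family $\cA$ misses the chosen subfamily of $\cF_j$. For a given $j$ this has probability at most $e^{-\lambda}$.
\item For some multiset $M$ of size less than $k$, more than $2\lambda\ell/W$ of the patterns $M+i$ lie in $\cA$. The expected number is $\lambda\ell/W\ge\lambda$. So, by Chernoff's inequality, for a given $M$ this has probability at most $e^{-\lambda/3}$.
\end{enumerate}
Each bad event involves at most $\ell$ patterns. Each pattern is involved in at most $L$ events of kind (a) and at most $k$ events of kind (b). Thus each bad event is mutually independent of all but at most $\ell(L+k)-1$ others. Since $e\cdot e^{-\lambda/3}\cdot\ell(L+k)=1$, the local lemma gives a choice of $\cA$ for which no bad event occurs.
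\end{proof}

\subsection{Witnesses}

Different subsets of a set $U$ may have different witnesses. The next lemma extracts one vertex whose colouring is nearly injective on the whole of $U$. It holds in every outcome of the colours.

\begin{lemma}[Witness lemma]\label{lem:witness}
Let $0<\beta\le1$, and let $U\subseteq V$ have size $u\ge2$. Suppose that every subset of $U$ of size at most $\beta u$ is contained in some $k$-subset of $U$ that has a witness. Then there is a vertex $x\in U$ such that, for every family $\cR$ of subsets of $U$ containing $x$,
\[
\bigl|\{c_x(R-x):R\in\cR\}\bigr|\ge \frac{|\cR|}{(2u)^{6/\beta^2}}.
\]
\end{lemma}

\begin{proof}
For each $x\in U$, choose a maximal collection $P_x$ of disjoint pairs $\{y,z\}\subseteq U-x$ with $c_x(y)=c_x(z)$. Put $h=4\beta^{-2}\ln(2u)$. We claim that $|P_x|<h$ for some $x$.

Suppose not. Form $A\subseteq U$ by including each vertex independently with probability $\beta/2$. By Markov's inequality, $\Prob(|A|>\beta u)<1/2$. For a given $x$, the probability that $A$ contains no pair of $P_x$ is at most $(1-\beta^2/4)^h\le1/(2u)$. So some set $A$ of size at most $\beta u$ contains a pair of $P_x$ for every $x\in U$. Then no $k$-set $R$ with $A\subseteq R\subseteq U$ has a witness, contrary to the hypothesis.

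Take $x$ with $|P_x|<h$, and let $Z$ be the union of the pairs in $P_x$. By maximality, $c_x$ is injective on $U\setminus(Z\cup\{x\})$. A set $R$ with $x\in R\subseteq U$ is therefore determined by $R\cap Z$ together with the multiset $c_x(R-x)$. So each multiset arises from at most $2^{|Z|}\le2^{2h}\le(2u)^{6/\beta^2}$ members of $\cR$.
\end{proof}

\section{Cliques close to an edge}\label{sec:near}

When $s=t-k$ is small, we cannot afford to list the $k$ colourings $c_x$ with $x\in R$. We instead cut $R$ into $2s$ intervals, each of which supplies one colouring.

\begin{proof}[\bf Proof of Lemma~\ref{lem:near}]
Set
\[
b=\Bigl\lceil\frac{k}{2s}\Bigr\rceil,\qquad W=\binom{k-b}{s},\qquad \ell=k^2\binom ts.
\]
Since $k\ge16s^2$, we have $s(s+b)\le s^2+s+k/2\le5k/8$. Hence
\begin{equation}\label{eq:W}
\frac{W}{\binom ts}=\prod_{i=0}^{s-1}\Bigl(1-\frac{s+b}{t-i}\Bigr)\ge\Bigl(1-\frac{s+b}{k}\Bigr)^s\ge\frac38.
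\end{equation}
Note also that $\binom ts=tD/k\ge D$ and $\ln\ell=O(s\log k)$.

Consider the multisets $N$ of colours with $s<|N|\le t$ that have at least $W$ distinct submultisets of size $|N|-s$. For each such $N$, let $\cF_N$ be the family of these submultisets. A pattern lies in at most $\ell^s$ of the families $\cF_N$. By Lemma~\ref{lem:hit} and~\eqref{eq:W}, there is a $p$-thin family $\cA$ that intersects every $\cF_N$, where
\[
p=O\bigl(s(\ln\ell)/W\bigr)=O\bigl(s^2(\log k)/D\bigr).
\]

\medskip\noindent\textbf{The rule.}
Partition $[k]$ into non-empty intervals $J_1,\dots,J_{2s}$, each of length at most $b$. For a $k$-set $R=\{v_1<\dots<v_k\}$ and $J\subseteq[k]$, write $R[J]=\{v_j:j\in J\}$. The \emph{blocks} of $R$ are the sets $R[J_1],\dots,R[J_{2s}]$. The \emph{shifted blocks} of $R$ are the sets $R[J]$, where $J\subseteq[k]$ is obtained by moving some $J_q$ to the left by $i$ places, with $0\le i\le s$. Let $R\in G$ if at least one of the following holds.
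\begin{enumerate}[(G1)]
\item There is no block $X$ of $R$ such that $c_X$ is injective on $R\setminus X$.
\item Some shifted block $X$ of $R$ satisfies $c_X(R\setminus X)\in\cA$.
\end{enumerate}

Fix $w\in R$ and condition on $\cC(R-w)$. The vertex $w$ lies in some block $X$, and the colours $c_X(v)$ with $v\in R\setminus X$ are still independent and uniform. So (G1) has probability at most $k^2/\ell\le1/D$. There are at most $2s(s+1)$ shifted blocks, so by Fact~\ref{fact:test}, (G2) has probability at most $2s(s+1)p$. Thus the rule is $O(s^4(\log k)/D)$-sparse.

\medskip\noindent\textbf{The rule blocks $K_t^k$.}
Let $T\subseteq V$ be a $t$-set, and let $R_0$ consist of its $k$ smallest vertices. If $R_0$ satisfies (G1), we are done. Otherwise there is a block $X=R_0[J_q]$ such that $c_X$ is injective on $R_0\setminus X$.

The multiset $N=c_X(T\setminus X)$ then contains at least $k-b$ different colours. Removing one copy of each of $s$ different colours produces at least $W$ distinct submultisets. So $\cA$ contains a member of $\cF_N$. In other words, there is an $s$-set $Z\subseteq T\setminus X$ such that $R=T\setminus Z$ satisfies $c_X(R\setminus X)\in\cA$.

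The set $X$ occupies the positions $J_q$ in $T$. In $R$ it occupies these positions moved to the left by the number of vertices of $Z$ that precede $X$, which is at most $s$. So $X$ is a shifted block of $R$, and $R$ satisfies (G2). Lemma~\ref{lem:rule} completes the proof.
\end{proof}

\section{Arbitrary cliques}\label{sec:far}

When $t$ is much larger than $k$, we cannot rely on a single colouring $c_x$, because only a $k/t$ fraction of the $k$-subsets of a $t$-set contain $x$. We therefore select an edge in two stages. The colouring $c$ first selects a pattern, which confines the edge to at most $2k$ vertices. A witness among those vertices then selects one of the $k$-sets with that pattern. If the pattern is realised by about $2^j$ sets, the first stage loses a factor $2^j$ and the second stage recovers it.

\begin{proof}[\bf Proof of Lemma~\ref{lem:far}]
Put $Q=\binom tk=tD/k$ and $\ell=k^2Q$. By~\eqref{eq:basic}, $\ln\ell=O(\log 2D)$. Let $I$ be the set of integers $j$ with $0\le j<2k$ and $2^j\le Q$. For $j\in I$, define
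\[
W_j=\Bigl\lceil\frac{Q}{4k\,2^j}\Bigr\rceil\qquad\text{and}\qquad W_j'=\Bigl\lceil\frac{2^j}{(4k)^{25}}\Bigr\rceil.
\]
Both numbers are at most $\ell$.

\medskip\noindent\textbf{The first family.}
For a multiset $N$ of $t$ colours and $j\in I$, let $\cF_{N,j}$ be the family of patterns $M$ of size $k$ with
\[
2^j\le\prod_{i\in[\ell]}\binom{N(i)}{M(i)}<2^{j+1}.
\]
There are at most $\ell^t$ choices for $N$. By Lemma~\ref{lem:hit}, for each $j\in I$ there is a $p_j$-thin family $\cA_j$ that intersects every $\cF_{N,j}$ of size at least $W_j$, where
\begin{equation}\label{eq:p1}
p_j=O\Bigl(\frac{t\ln\ell}{W_j}\Bigr)=O\Bigl(\frac{k^2\,2^j\ln\ell}{D}\Bigr).
\end{equation}

\medskip\noindent\textbf{The second family.}
Take a sequence $(a_1,b_1),\dots,(a_u,b_u)$ of pairs of colours with $1\le u\le2k$, and a multiset $M'$ of $k-1$ colours. For each $Y\subseteq[u]$ such that the multiset $\{a_y:y\in Y\}$ equals $M'$, record the multiset $\{b_y:y\in Y\}$. We call the resulting family of patterns a \emph{box}. There are at most $2k\,\ell^{4k}\ell^{k-1}\le\ell^{5k}$ boxes. By Lemma~\ref{lem:hit}, for each $j\in I$ there is a $p'_j$-thin family $\cA'_j$ that intersects every box of size at least $W'_j$, where
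\begin{equation}\label{eq:p2}
p'_j=O\Bigl(\frac{k\ln\ell}{W'_j}\Bigr)=O\Bigl(\frac{k^{26}\ln\ell}{2^j}\Bigr).
\end{equation}

\medskip\noindent\textbf{The rule.}
Let $R\in G$ if $R\in\Brep\cup\Bwit$, or if there are $j\in I$ and $x\in R$ with
\begin{equation}\label{eq:test}
c(R)\in\cA_j\qquad\text{and}\qquad c_x(R-x)\in\cA'_j.
\end{equation}
The two events in~\eqref{eq:test} depend on disjoint sets of variables, so they remain independent after we condition on $\cC(R-w)$. By Facts~\ref{fact:exceptional} and~\ref{fact:test}, and by~\eqref{eq:p1} and~\eqref{eq:p2}, the rule is $p$-sparse with
\[
p=\frac{2k^2}{\ell}+k\sum_{j\in I}p_jp'_j=O\Bigl(\frac{k^{30}(\log 2D)^2}{D}\Bigr).
\]

\medskip\noindent\textbf{The rule blocks $K_t^k$.}
Let $T\subseteq V$ be a $t$-set. We may assume that $T$ contains no member of $\Brep\cup\Bwit$. Partition $T$ into \emph{classes} according to the colouring $c$.

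\begin{claim}\label{claim:classes}
Any collection of at most $k$ classes covers at most $2k$ vertices.
\end{claim}

\begin{proof}
This is clear if every class has size at most $2$. So suppose that some class $A$ has size at least $3$, and let $Y$ be the union of the classes of size at least $2$. It suffices to show that $|Y|<k$.

Suppose that $|Y|\ge k$. List $Y$ class by class, beginning with $A$, and let $R$ consist of the first $k$ vertices. Every class that meets $R$, except possibly the last one, is contained in $R$. If the last one has at least two vertices in $R$, then $R\in\Brep$. Otherwise the last class is not $A$, since $k\ge2$, and so $A\subseteq R$. Replace one vertex of $A$ by a second vertex of the last class. This again gives a member of $\Brep$ inside $T$, a contradiction.
\end{proof}

Put $N=c(T)$. For a pattern $M$ of size $k$, let $\cR_M$ be the family of $k$-sets $R\subseteq T$ with $c(R)=M$. Then $|\cR_M|=\prod_i\binom{N(i)}{M(i)}$, and Claim~\ref{claim:classes} gives $|\cR_M|\le\binom{2k}{k}<2^{2k}$. Since also $|\cR_M|\le Q$, each $M$ with $\cR_M\ne\emptyset$ lies in $\cF_{N,j}$ for exactly one $j\in I$.

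The families $\cR_M$ partition the $Q$ subsets of $T$ of size $k$. So, for some $j\in I$, the families $\cR_M$ with $M\in\cF_{N,j}$ together contain at least $Q/(2k)$ sets. Each of them has fewer than $2^{j+1}$ members, and therefore $|\cF_{N,j}|\ge W_j$. Hence we may fix a pattern
\[
M\in\cA_j\cap\cF_{N,j}.
\]

Let $U$ be the union of the classes whose colours occur in $M$. Then $k\le|U|\le2k$, and every $k$-subset of $U$ has a witness. Thus Lemma~\ref{lem:witness} applies to $U$ with $\beta=1/2$. Let $x\in U$ be the vertex that it provides, and let $\cR$ consist of the members of $\cR_M$ that contain $x$.

The class of $x$ has at most $2k$ vertices, and every member of $\cR_M$ meets it. By symmetry within this class, $|\cR|\ge|\cR_M|/(2k)\ge2^j/(2k)$. Lemma~\ref{lem:witness} now gives
\[
\bigl|\{c_x(R-x):R\in\cR\}\bigr|\ge\frac{2^j}{2k\,(4k)^{24}}\ge\frac{2^j}{(4k)^{25}}.
\]
The family on the left is a box. It arises from the pairs $(c(v),c_x(v))$ with $v\in U-x$, and the multiset $M'$ obtained from $M$ by removing one copy of $c(x)$. It has at least $W'_j$ members, so it intersects $\cA'_j$.

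We have found $R\in\cR$ with $c(R)=M\in\cA_j$ and $c_x(R-x)\in\cA'_j$. Then $R\subseteq T$ and $R\in G$. Lemma~\ref{lem:rule} completes the proof.
\end{proof}

\section{Other tiles}\label{sec:general}

For $1\le i\le k-1$, let $\delta_F^{(i)}$ be the \emph{minimum $i$-degree threshold} for perfect $F$-tilings. It is defined like $\delta_F$, with the hypothesis that every $i$-set lies in at least $\delta\binom{n-i}{k-i}$ edges. By averaging, this hypothesis for one value of $i$ implies it for all smaller values. Hence
\begin{equation}\label{eq:mono}
\delta_F=\delta_F^{(k-1)}\le\dots\le\delta_F^{(1)}.
\end{equation}
We use the following result on perfect matchings.

\begin{theorem}[Ferber and Jain~\cite{FJ}]\label{thm:FJ}
Let $t\ge3$ and $\mu>0$, and let $n$ be a sufficiently large multiple of $t$. Every $n$-vertex $t$-graph $J$ with $\delta_1(J)\ge(43/50+\mu)\binom{n-1}{t-1}$ has a perfect matching.
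\end{theorem}

\begin{corollary}\label{cor:FJ}
If $F$ is a $k$-graph with $t\ge3$ vertices and at least one edge, then $1-\delta_F^{(1)}\ge1/(8e(F))$.
\end{corollary}

\begin{proof}
Put $\eps=1/(8e(F))$, and let $H$ be an $n$-vertex $k$-graph with $\delta_1(H)\ge(1-\eps)\binom{n-1}{k-1}$. Let $J$ be the $t$-graph formed by the vertex sets of the copies of $F$ in $H$.

Fix $v\in V(H)$. Map a fixed vertex of $F$ to $v$, and map the other vertices of $F$ by a uniformly random injection into $V(H)-v$. The image of an edge of $F$ is either a uniformly random $k$-set containing $v$, or a uniformly random $k$-set avoiding $v$. In both cases it fails to be an edge of $H$ with probability at most $\eps+o(1)$. So $\delta_1(J)\ge(7/8-o(1))\binom{n-1}{t-1}$. As $7/8>43/50$, Theorem~\ref{thm:FJ} gives a perfect matching of $J$, and hence a perfect $F$-tiling of $H$, when $n$ is a large multiple of $t$.
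\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
The first inequality follows from~\eqref{eq:mono} and Corollary~\ref{cor:FJ}, and the second is immediate. For the third, put
\[
\beta=\frac rt,\qquad d=\delta_1(F),\qquad \ell=k^2d,\qquad W=\Bigl\lceil\frac{d}{(2t)^{6/\beta^2}}\Bigr\rceil.
\]
We have $1\le d\le2^t$, so $W\le\ell$ and $\ln\ell=O(t)$.

For each $x\in V(F)$ and each map $f\colon V(F)-x\to[\ell]$, form the family of patterns $f(e-x)$, where $e$ ranges over the edges of $F$ through $x$. There are at most $t\ell^t$ such families. By Lemma~\ref{lem:hit}, some $p$-thin family $\cA$ with $p=O(t^2/W)$ intersects all of them that have at least $W$ members.

Let $R\in G$ if $R\in\Bwit$, or if $c_x(R-x)\in\cA$ for some $x\in R$. By Facts~\ref{fact:exceptional} and~\ref{fact:test}, this rule is $(1/d+kp)$-sparse. For a suitable absolute constant $C$,
\[
\frac1d+kp=O\Bigl(\frac{t^3(2t)^{6/\beta^2}}{d}\Bigr)\le\frac{t^{C/\beta^2}}{d}.
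\]

Now take a copy of $F$ on a set $U\subseteq V$. We may assume that each of its edges has a witness. Every subset of $U$ of size at most $\beta t=r$ lies in one of these edges, so Lemma~\ref{lem:witness} applies to $U$. Let $x$ be the vertex that it provides. The copy has at least $d$ edges $e$ through $x$, and they give at least $W$ distinct patterns $c_x(e-x)$. One of these patterns lies in $\cA$, and the corresponding edge lies in $G$. So the rule blocks $F$, and Lemma~\ref{lem:rule} completes the proof.
\end{proof}

\section{Degree conditions, rainbow tilings and powers of cycles}\label{sec:variants}

Let $F$ have $t$ vertices, and let $H_1,\dots,H_{e(F)n/t}$ be $k$-graphs on a common set of $n$ vertices. A \emph{perfect rainbow $F$-tiling} is a perfect $F$-tiling of this set whose edges can be chosen one from each $H_i$. Let $\delta_F^{\mathrm{rb}}$ be the infimum of all $\delta$ such that, for large $n$ divisible by $t$, the conditions $\delta(H_i)\ge\delta n$ force such a tiling.

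Let $\delta_F^{\mathrm{col}}$ be the infimum of all $\delta$ for which the following holds for large $n$. Whenever $H_1$ and $H_2$ are $k$-graphs on the same $n$ vertices with $\delta(H_1),\delta(H_2)\ge\delta n$, there is a copy of $F$ with one edge in $H_1$ and all its other edges in $H_2$. Lang~\cite{Lang} proved that
\begin{equation}\label{eq:Lang}
\delta_F^{\mathrm{rb}}=\max\{\delta_F,\delta_F^{\mathrm{col}}\}.
\end{equation}

The threshold for powers of tight Hamilton cycles is defined in the same way as $\delta_F$, with no divisibility condition on $n$.

\begin{proof}[\bf Proof of Corollary~\ref{cor:variants}]
Each of the three thresholds is at least $\delta(t,k)$. This follows from~\eqref{eq:mono} for (i) and from~\eqref{eq:Lang} for (ii). For (iii), the cycle power contains a perfect $K_t^k$-tiling when $t\mid n$. So Theorem~\ref{thm:main} gives the upper bound on $1-\theta$. We turn to the lower bound.

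(i) By~\eqref{eq:mono}, it suffices to treat $i=1$. If $t\le2k$, then $\binom tk\le2D$, and Corollary~\ref{cor:FJ} gives $1-\theta\ge1/(16D)$. If $t>2k$, we use the bound $1-\theta\ge1/(2ekD)$ of Lu and Sz\'ekely~\cite{LS} (see~\cite[Section 2]{Zhao} for this form), together with $k\le\log 2D$ from~\eqref{eq:basic}. Both bounds are at least $1/(8D\log 2D)$.

(ii) Let $\eps<1/D$, and let $H_1$ and $H_2$ have minimum codegree at least $(1-\eps)n$. Start with an edge of $H_1$ and add $t-k$ vertices one at a time, keeping all new $k$-sets in $H_2$. At each step at most $D\eps n+t<n$ vertices are unavailable. So $\delta^{\mathrm{col}}_{K_t^k}\le1-1/D$, and~\eqref{eq:Lang} with Theorem~\ref{thm:main} gives $1-\theta\ge1/(2D)$.

(iii) Theorem~\ref{thm:PSS} gives $1-\theta\ge1/(2D)$.
\end{proof}

\section{Concluding remarks}

We have shown that one parameter, $D=\binom{t-1}{k-1}$, governs both the tiling threshold and the codegree Tur\'an density of $K_t^k$ for all $t>k\ge2$, up to polylogarithmic factors. We do not determine these thresholds exactly. The constant $C$ from our proof is large, and we have not tried to optimise it. For fixed $k$, Lemma~\ref{lem:far} is weaker than the construction of Lo and Zhao~\cite{LZ} by a factor of order $\log t$; its strength is its polynomial dependence on $k$.

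The remaining question is the order of $D\,(1-\delta(t,k))$ as a function of both parameters. By~\eqref{eq:DHLP}, this quantity tends to infinity with $t$ for each fixed $k\ge3$. It would be interesting to know whether it is unbounded along $t=2k$, and what the least admissible exponent in Theorem~\ref{thm:main} is.

For general tiles, Theorem~\ref{thm:general} determines the exponential order of $1-\delta_F$ for regular $F$ with exponentially many edges once $r/\sqrt{t\log t}\to\infty$. Some lower bound on $r$ is necessary, as complete $k$-partite tiles show. We do not know how far this one can be weakened.

\begin{thebibliography}{99}

\bibitem{AS} {\sc N.~Alon and J.~Spencer}, {\em The Probabilistic Method}, fourth edition, Wiley, 2016.

\bibitem{AY} {\sc N.~Alon and R.~Yuster}, {\em $H$-factors in dense graphs}, J. Combin. Theory Ser. B {\bf 66} (1996), 269--282.

\bibitem{BKMM} {\sc C.~Bowtell, A.~Kathapurkar, N.~Morrison and R.~Mycroft}, {\em Perfect tilings of 3-graphs with the generalised triangle}, arXiv:2505.05606.

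\bibitem{CH} {\sc K.~Corr\'adi and A.~Hajnal}, {\em On the maximal number of independent circuits in a graph}, Acta Math. Acad. Sci. Hungar. {\bf 14} (1963), 423--439.

\bibitem{CN} {\sc A.~Czygrinow and B.~Nagle}, {\em A note on codegree problems for hypergraphs}, Bull. Inst. Combin. Appl. {\bf 32} (2001), 63--69.

\bibitem{DHLP} {\sc M.~Delcourt, C.~Henderson, T.~Lesgourgues and L.~Postle}, {\em Hypergraph Hajnal--Szemer\'edi}, arXiv:2611.26513.

\bibitem{FJ} {\sc A.~Ferber and V.~Jain}, {\em Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs}, arXiv:1903.12207.

\bibitem{FR} {\sc P.~Frankl and V.~R\"odl}, {\em Lower bounds for Tur\'an's problem}, Graphs Combin. {\bf 1} (1985), 213--216.

\bibitem{HSz} {\sc A.~Hajnal and E.~Szemer\'edi}, {\em Proof of a conjecture of P.~Erd\H{o}s}, Colloq. Math. Soc. J\'anos Bolyai {\bf 4} (1970), 601--623.

\bibitem{HLS} {\sc J.~Han, A.~Lo and N.~Sanhueza-Matamala}, {\em Covering and tiling hypergraphs with tight cycles}, Combin. Probab. Comput. {\bf 30} (2021), 288--329.

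\bibitem{HLTZ} {\sc J.~Han, A.~Lo, A.~Treglown and Y.~Zhao}, {\em Exact minimum codegree threshold for $K_4^-$-factors}, Combin. Probab. Comput. {\bf 26} (2017), 856--885.

\bibitem{KM} {\sc P.~Keevash and R.~Mycroft}, {\em A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. {\bf 233} (2015), no.~1098.

\bibitem{KMV} {\sc A.~Kostochka, D.~Mubayi and J.~Verstra\"ete}, {\em On independent sets in hypergraphs}, Random Structures Algorithms {\bf 44} (2014), 224--239.

\bibitem{KO} {\sc D.~K\"uhn and D.~Osthus}, {\em The minimum degree threshold for perfect graph packings}, Combinatorica {\bf 29} (2009), 65--107.

\bibitem{Lang} {\sc R.~Lang}, {\em Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{LNYZ} {\sc W.~Liu, X.~Nie, D.~Yang and L.-P.~Zhang}, {\em Perfect tilings with the generalised triangle in $k$-graphs}, arXiv preprint, August 2025.

\bibitem{LP} {\sc X.~Liu and O.~Pikhurko}, {\em A note on the minimum size of Tur\'an systems}, arXiv preprint, 2025.

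\bibitem{LM14} {\sc A.~Lo and K.~Markstr\"om}, {\em $\ell$-degree Tur\'an density}, SIAM J. Discrete Math. {\bf 28} (2014), 1214--1225.

\bibitem{LM} {\sc A.~Lo and K.~Markstr\"om}, {\em $F$-factors in hypergraphs via absorption}, Graphs Combin. {\bf 31} (2015), 679--712.

\bibitem{LZ} {\sc A.~Lo and Y.~Zhao}, {\em Codegree Tur\'an density of complete $r$-uniform hypergraphs}, SIAM J. Discrete Math. {\bf 32} (2018), 1154--1158.

\bibitem{LS} {\sc L.~Lu and L.~Sz\'ekely}, {\em Using Lov\'asz Local Lemma in the space of random injections}, Electron. J. Combin. {\bf 14} (2007), R63.

\bibitem{MZ} {\sc D.~Mubayi and Y.~Zhao}, {\em Co-degree density of hypergraphs}, J. Combin. Theory Ser. A {\bf 114} (2007), 1118--1132.

\bibitem{Mycroft} {\sc R.~Mycroft}, {\em Packing $k$-partite $k$-uniform hypergraphs}, J. Combin. Theory Ser. A {\bf 138} (2016), 60--132.

\bibitem{PSS} {\sc M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein}, {\em Towards a hypergraph version of the P\'osa--Seymour conjecture}, Adv. Comb. (2023), Paper No.~3.

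\bibitem{Pik} {\sc O.~Pikhurko}, {\em Constructions of Tur\'an systems that are tight up to a multiplicative constant}, Adv. Math. {\bf 464} (2025), 110148.

\bibitem{RRS} {\sc V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi}, {\em Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A {\bf 116} (2009), 613--636.

\bibitem{Sid97} {\sc A.~Sidorenko}, {\em Upper bounds for Tur\'an numbers}, J. Combin. Theory Ser. A {\bf 77} (1997), 134--147.

\bibitem{Sid18} {\sc A.~Sidorenko}, {\em Extremal problems on the hypercube and the codegree Tur\'an density of complete $r$-graphs}, SIAM J. Discrete Math. {\bf 32} (2018), 2667--2674.

\bibitem{Zhao} {\sc Y.~Zhao}, {\em Recent advances on Dirac-type problems for hypergraphs}, Recent Trends in Combinatorics, IMA Vol. Math. Appl. {\bf 159} (2016), 145--165.

\end{thebibliography}
\end{document}
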